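\documentclass{article}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\done}{\ \rule{0.5em}{0.5em}\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Limit theorems for the discriminant of a random polynomial with independent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

Let $\Delta_n$ be the discriminant of a polynomial of degree $n$ whose coefficients are i.i.d., centered, of unit variance and almost surely nonzero. We prove that $\log|\Delta_n|$ satisfies a non-degenerate central limit theorem on the scale $\sqrt n$ whenever the coefficients have a finite fourth moment. This includes coefficients $\pm1$ and confirms a numerical prediction reported by Bary-Soroker and Kozma. If the squared coefficients are attracted to a stable law with index $1<\alpha<2$, the limit is $\alpha$-stable. Both results rest on a local limit theorem for weighted sums in which the innovations may have a lattice distribution.

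\medskip
\noindent\textbf{Keywords:} Random polynomials, discriminant, central limit theorem, local limit theorem, stable law

\section{Introduction}

Let $\xi,\xi_0,\xi_1,\ldots$ be independent and identically distributed (i.i.d.) real random variables. Many questions about the random polynomial $f_n(z)=\sum_{k=0}^n\xi_kz^k$ lead to weighted sums
\begin{equation}\label{ws}
\sum_{k=0}^n b_{nk}\xi_k,
\end{equation}
because the values of $f_n$ and of its derivatives have this form. Here we use such sums to study the discriminant
\[
\Delta_n=\xi_n^{2n-2}\prod_{j<l}(z_j-z_l)^2,
\]
where $z_1,\ldots,z_n$ are the roots of $f_n$. Up to a term coming from the leading coefficient, $-\log|\Delta_n|$ is the logarithmic energy of the roots. For integer coefficients, the distribution of $\Delta_n$ enters the heuristics for the Galois group of $f_n$. In that context Bary-Soroker and Kozma (2020) reported numerical evidence that $\log|\Delta_n|$ is asymptotically normal with variance linear in $n$.

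The closest earlier result is the law of large numbers of Michelen and Yakir (2025a). For sub-Gaussian coefficients they proved that $n^{-1}\log|\Delta_n|-2\log n$ converges in probability to a universal constant. For a different model, the Gaussian elliptic polynomials, Michelen and Yakir (2025c) obtained a central limit theorem (CLT) for the logarithmic energy of the roots on the sphere. To our knowledge, the order of the fluctuations of $\log|\Delta_n|$ has not been determined for any law of $\xi$, including the normal law.

More is known about counts of roots. Bally, Caramellino and Poly (2019) and Do, Nguyen and Nguyen (2022) showed that the variance of the number of real roots of a random trigonometric polynomial depends on the fourth moment of the coefficients. Angst and Poly (2021) found the same dependence in a CLT for averages of regular functions of such a polynomial, for symmetric coefficients with six moments. See also Yakir (2021) and Kawada (2026) for roots in discs, and Aguirre and Nguyen (2026) for real roots of Weyl polynomials. The discriminant differs from these statistics in two ways. It involves all pairs of roots, at all distances from the unit circle, and a single close pair can change its logarithm by an arbitrary amount.

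We prove the predicted CLT under a finite fourth moment, with a limiting variance that is always positive. We also prove a stable limit theorem for heavier tails, which shows that no moment of lower order would suffice.

Sums of the form (\ref{ws}) are treated by Peligrad, Sang, Xiao and Yang (2022), who build on Shukri (1976). They turn convergence in distribution into a local limit theorem by Fourier inversion. Away from the origin they bound the characteristic function by a sub-product, selected according to the size of the weights. Factors with a small argument are controlled by the behavior of the characteristic function of $\xi$ near zero, and the others by a non-lattice or Cram\'er condition. We also use Fourier inversion, for the vector formed by $f_n$ and two of its derivatives. Since coefficients $\pm1$ satisfy neither condition, we take differences of the weights until all the arguments are small. This device goes back to Konyagin and Schlag (1999), and was developed by Cook and Nguyen (2021) and Do, Nguyen and Nguyen (2022).

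To reach the discriminant we use the reciprocal symmetry of the roots, as Michelen and Yakir (2025a) do, and then apply Green's formula. This writes $\log|\Delta_n|$ as an integral of a function of weighted sums, and that function is almost square integrable. Integration by parts was used for a related purpose by Angst and Poly (2020). The local limit theorem lets us replace the integrand by a smooth one, with an error that is small on the scale of the fluctuations. The positivity of the variance comes from the homogeneity of the discriminant.

Section 2 fixes the notation. The limit theorems for the discriminant are stated in Section 3, and the local limit theorems in Section 4. Section 5 gives examples, and Section 6 contains the proofs.

\section{Notations and preliminaries}

We write $\varphi_Y$ for the characteristic function of $Y$ and $\Rightarrow$ for convergence in distribution. The relation $x\ll y$ means $|x|\le Cy$. The positive constants $c,C$ may change between occurrences. They may depend on the law of $\xi$, but not on $n$ or on the variables $s,\theta$ below. Let $\T=\R/2\pi\mathbb Z$, let $\|\theta\|$ be the distance from $\theta$ to $2\pi\mathbb Z$, and let $\av{\cdot}$ be the average over $\theta\in\T$.

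For the main results we assume

\smallskip
\noindent\textbf{Condition A:} $\E\xi=0$, $\E\xi^2=1$ and $\P(\xi=0)=0$,

\smallskip
\noindent together with one of the following.

\smallskip
\noindent\textbf{Condition} ($T_1$): $\E\xi^4<\infty$. In this case $B_n=\sqrt n$.

\noindent\textbf{Condition} ($T_2$): $\P(\xi^2>x)$ is regularly varying with index $-\alpha$, where $1<\alpha<2$. In this case $B_n$ is chosen so that $n\P(\xi^2>B_n)\to1$.

\smallskip
Under ($T_2$) it is classical that
\begin{equation}\label{S}
B_n^{-1}\sum_{k=0}^n(\xi_k^2-1)\Rightarrow S,
\end{equation}
where $S$ is a centered $\alpha$-stable variable. In either case we fix $0<\kappa\le1/4$ such that $\E|\xi|^{2+2\kappa}<\infty$ and $\sqrt n\le B_n\le n^{1/(1+\kappa)}$ for large $n$.

We now introduce the weighted sums. For $s\ge0$ and $0\le\lambda\le1$ put
\[
m=m(s)=\frac n{1+s},\qquad b_s(\lambda)=(1+s)^{1/2}e^{-s\lambda}\big(1,(1+s)\lambda,(1+s)^2\lambda^2\big),
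\]
\begin{equation}\label{X}
X_s(\theta)=n^{-1/2}\sum_{k=0}^nb_s(k/n)e^{ik\theta}\xi_k\in\mathbb C^3=\R^6.
\end{equation}
If $g(\zeta)=f_n(e^\zeta)$, the coordinates of this vector are
\[
X_s^{(l)}(\theta)=m^{-l-1/2}g^{(l)}(-s/n+i\theta),\qquad l=0,1,2.
\]
We only use $s$ with $m\ge1$. Since $e^{-sk/n}\le e^{1-k/m}$, summation by parts gives, for fixed integers $j\ge0$ and $l\ge1$,
\begin{equation}\label{abel}
\sum_{k=0}^n(k/m)^je^{-lsk/n}e^{ik\theta}\ll\frac m{1+m\|\theta\|}.
\end{equation}
Let $\rho=\rho(\theta_1,\theta_2)=m\min(\|\theta_1-\theta_2\|,\|\theta_1+\theta_2\|)$ and
\[
\Theta(\theta)=\sum_{j=1}^3\frac1{1+m\|j\theta\|},\qquad
\Theta(\theta_1,\theta_2)=\sum_{0<|j|+|l|\le3}\frac1{1+m\|j\theta_1+l\theta_2\|}.
\]
Both functions are at least $c/m$ and have average $O(m^{-1}\log 2m)$.

Let $G_s$ be the centered complex Gaussian vector with
\[
\E G_s\overline G_s^{\,\top}=\int_0^1b_s(\lambda)b_s(\lambda)^\top d\lambda,\qquad \E G_sG_s^\top=0,
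\]
and let $\gamma_s$ be its density. The eigenvalues of its covariance matrix lie in $[c,C]$. By (\ref{abel}), the covariance matrices of $X_s(\theta)$ and $G_s$ differ by $O(\Theta(\theta))$. Also, the cross-covariance of $X_s(\theta_1)$ and $X_s(\theta_2)$ is $O((1+\rho)^{-1})$.

The discriminant will be expressed through the measure $\omega(ds)=\delta_0(ds)+(1+s)^{-2}ds$ on $[0,\infty)$ and the following family $\phi=(\phi_s)$ of functions of $x=(x_0,x_1,x_2)\in\mathbb C^3$:
\begin{equation}\label{phi}
\phi_0(x)=\frac12\log|x_0|+\log|x_1|\,\Re\frac{x_1}{x_0},\qquad
\phi_s(x)=-\Re\frac{x_2\overline x_1}{x_1\overline x_0}\quad(s>0).
\end{equation}
These functions are invariant under $x\mapsto\overline x$ and $x\mapsto e^{i\theta}x$; in particular they are even. They satisfy $\phi_s\ll H$, where $H(x)=(1+|x|)^2/|x_0|$. Fix a small absolute constant $c_0>0$ and put $p=2-1/648$. For a function $\psi$, and for a family $\psi=(\psi_s)$, define respectively
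\[
\|\psi\|_r=\Big(\int|\psi(x)|^re^{-c_0|x|^2}dx\Big)^{1/r},\qquad
\|\psi\|_*=\int(1+s)^{1/2}\|\psi_s\|_p\,\omega(ds).
\]
Since $p<2$, we have $\|H\|_p<\infty$ and $\|\phi\|_*<\infty$.

For $y\in\R^3$ let $\partial_y^+=\sum_ly_l\,\partial/\partial x_l$ and $\partial_y^-=\sum_ly_l\,\partial/\partial\overline x_l$. The derivative in the direction $e^{i\theta}y$ is then $e^{i\theta}\partial_y^++e^{-i\theta}\partial_y^-$. The symbol $\sum_b$ denotes the sum over the two choices $b=b_s(\cdot)$ and $b=b_s(1-\cdot)$. For $\varepsilon\in\{+,-\}^q$ put
\begin{equation}\label{h}
h_\varepsilon^\psi(\lambda_1,\ldots,\lambda_q)=\int\sum_b\E\big[\partial^{\varepsilon_1}_{b(\lambda_1)}\cdots\partial^{\varepsilon_q}_{b(\lambda_q)}\psi_s(G_s)\big]\omega(ds),
\qquad w^\psi(\lambda)=h^\psi_{+-}(\lambda,\lambda).
\end{equation}
If $\psi_s$ is not smooth, the derivatives are moved onto $\gamma_s$ by parts. The expectation in (\ref{h}) is therefore $O(\|\psi_s\|_p\prod_l|b(\lambda_l)|)$. Now $\int_0^1|b_s|^2\ll1$, $\int_0^1|b_s|^4\ll1+s$, and $b_s$ is bounded uniformly in $s$ on compact subsets of $(0,1)$. Hence, if $\|\psi\|_*<\infty$, then $h^\psi_\varepsilon$ is continuous on $(0,1)^q$ and
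\begin{equation}\label{cont}
\int_0^1(w^\psi)^2\ll\|\psi\|_*^2,\qquad h_\varepsilon^\psi\ll\|\psi\|_*\ \text{ on each compact subset of }(0,1)^q.
\end{equation}
Finally, define
\begin{equation}\label{D}
D=-2\int\E\phi_s(G_s)\,\omega(ds),\qquad w=w^\phi.
\end{equation}
Neither depends on the law of $\xi$.

We recall two known inequalities. By Esseen (1966), for a random vector $Y\in\R^d$ and $y_1,\ldots,y_d>0$,
\begin{equation}\label{esseen}
\P(|Y_l|\le y_l\text{ for all }l)\le C_d\,y_1\cdots y_d\int_{\prod_l[-1/y_l,1/y_l]}|\varphi_Y(u)|\,du.
\end{equation}
Next, let $F$ be a $C^2$ function of independent standard normal variables, with finite fourth moment and variance $\sigma^2>0$. By Chatterjee (2009, Theorem 2.2),
\begin{equation}\label{chat}
d_{TV}\big(F,N(\E F,\sigma^2)\big)\le2\sqrt5\,\sigma^{-2}(\E|\nabla F|^4)^{1/4}(\E\|\nabla^2F\|_{op}^4)^{1/4}.
\end{equation}

\section{Convergence in distribution for the discriminant}

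Our main result is the following CLT.

\begin{theorem}\label{clt}
There are absolute constants $\sigma_0>0$ and $\sigma_1\ge1$ such that, under Conditions A and ($T_1$),
\[
\frac{\log|\Delta_n|-2n\log n+Dn}{\sqrt n}\Rightarrow N\big(0,\ \sigma_0^2+\sigma_1^2(\E\xi^4-1)\big).
\]
Here $\sigma_1^2=\int_0^1w^2$, and $D$ and $w$ are given by (\ref{D}). Moreover $\int_0^1w=1$.
\end{theorem}

The second term of the variance comes from the weighted sum $\sum_kw(k/n)(\xi_k^2-1)$. For heavier tails this sum dominates.

\begin{theorem}\label{stable}
Under Conditions A and ($T_2$),
\[
\frac{\log|\Delta_n|-2n\log n+Dn}{B_n}\Rightarrow\Big(\int_0^1w_+^\alpha\Big)^{1/\alpha}S'-\Big(\int_0^1w_-^\alpha\Big)^{1/\alpha}S'',
\]
where $w_\pm=\max(\pm w,0)$ and $S',S''$ are independent copies of the variable $S$ in (\ref{S}). The limit is non-degenerate.
\end{theorem}

\begin{remark}
{\rm For discrete coefficients $\Delta_n$ may vanish with positive probability. This probability tends to zero, but the theorems make no claim about the moments of $\log|\Delta_n|$. The assumption $\P(\xi=0)=0$ cannot be removed, because $\Delta_n=0$ when $\xi_0=\xi_1=0$. The constant $\sigma_0$ is obtained as a limit, and we have no closed form for it.}
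\end{remark}

Both theorems imply the law of large numbers of Michelen and Yakir (2025a), whose limit is therefore $-D$, and they extend it beyond sub-Gaussian coefficients. That law determines $\log|\Delta_n|$ up to an error $o(n)$. Theorem \ref{clt} shows that the error has exact order $\sqrt n$ and identifies its distribution.

\section{Local limit theorems}

In this section the innovations are i.i.d., with a law that may depend on $n$, and
\begin{equation}\label{class}
\E\xi=0,\qquad\E\xi^2=1,\qquad\E|\xi|^{2+2\kappa}\le K.
\end{equation}
The constants depend only on $\kappa$ and $K$, and $m$ is assumed to be large in terms of them. Put $\eta=1/30$. We call $\theta$ \emph{non-resonant} if $\|q\theta\|\ge m^{\eta-1}/2$ for all integers $1\le q\le m^\eta$.

\subsection{Characteristic functions}

The first result takes the place of the Cram\'er condition. Estimates of this kind appear in Cook and Nguyen (2021), Do, Nguyen and Nguyen (2022) and Michelen and Yakir (2025b). We need uniformity in $s$ and control of nearby angles, so we give a proof.

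\begin{theorem}\label{cf}
Assume (\ref{class}).
\begin{enumerate}
\item For every $\theta$ and all $x,y\ge m^{-1/2}$,
\[
\P(|X_s^{(0)}(\theta)|\le x)\ll x,\qquad\P(|X_s^{(0)}(\theta)|\le x,\ |X_s^{(1)}(\theta)|\le y)\ll xy.
\]
\item Let $\theta_1,\theta_2$ be non-resonant with $\rho\ge\delta$, where $0<\delta\le1$. Then the covariance matrix of $Y=(X_s(\theta_1),X_s(\theta_2))$ has its eigenvalues in $[c\delta^{54},C]$, and
\[
|\varphi_Y(u)|\le\exp\{-c\delta^{54}\min(|u|^2,\sqrt m)\}\qquad\text{for }|u|\le m^{301}.
\]
The same holds with $\delta=1$ for $Y=X_s(\theta)$, if $\theta$ is non-resonant.
\end{enumerate}
\end{theorem}

By (\ref{esseen}), for non-resonant $\theta$ and $y\ge m^{-300}$ we get
\begin{equation}\label{ball}
\P(|X_s^{(l)}(\theta)|\le y)\ll y^2,\qquad\P(|X_s^{(0)}(\theta)|\le y,\ |X_s^{(1)}(\theta)|\le y)\ll y^4.
\end{equation}

\subsection{Local limit theorem at one and two points}

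Add to $(X_s(\theta_1),X_s(\theta_2))$ an independent centered normal vector with covariance $m^{-600}I$. Let $p_{12}$ be the density of the sum, and let $p_1,p_2$ be its two marginals on $\R^6$. A tilde denotes the same object for standard normal innovations. Put $\beta_j=m^{1-j/2}\E|\xi|^j$.

\begin{theorem}\label{llt}
Assume (\ref{class}) and $\max(\beta_3,\beta_4,\beta_5)\le m^{-\kappa/2}$. If $\theta_1$ is non-resonant, then
\begin{equation}\label{one}
\sup|p_1-\gamma_s|\ll m^{\kappa/10}(\Theta(\theta_1)+\beta_4).
\end{equation}
If also $\theta_2$ is non-resonant and $\rho\ge m^{-\kappa/3000}$, then for all $x\in\R^{12}$,
\begin{align}\label{two}
&\big|(p_{12}-p_1\otimes p_2)(x)-(\tilde p_{12}-\tilde p_1\otimes\tilde p_2)(x)\big|\nonumber\\
&\qquad\ll\beta_4e^{-c_0|x|^2}+m^{-\kappa/4}(\Theta(\theta_1,\theta_2)+\beta_4)+m^{\kappa/5}\beta_5.
\end{align}
\end{theorem}

The right side of (\ref{one}) is $O(m^{-c})$, because $\Theta(\theta_1)\ll m^{-\eta}$ and $\kappa/10<\eta$.

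\section{Examples}

\begin{example}{\rm (}Littlewood polynomials{\rm)}
{\rm Let $\xi=\pm1$ with equal probabilities. Then $\E\xi^4=1$. Among the $2^{n+1}$ polynomials of degree $n$ with coefficients $\pm1$, the proportion for which
\[
|\Delta_n|\le n^{2n}\exp(-Dn+x\sigma_0\sqrt n)
\]
tends to $(2\pi)^{-1/2}\int_{-\infty}^xe^{-t^2/2}dt$. This is the only law satisfying Conditions A and ($T_1$) that attains the smallest limiting variance $\sigma_0^2$.}
\end{example}

\begin{example}{\rm (}Gaussian coefficients and coefficients of height two{\rm)}
{\rm For standard normal coefficients the limiting variance is $\sigma_0^2+2\sigma_1^2$. For coefficients uniform on $\{\pm1,\pm2\}$ we rescale, using that $\Delta_n$ is homogeneous of degree $2n-2$. The centering becomes $2n\log n-Dn+n\log(5/2)$, and the limiting variance is $\sigma_0^2+9\sigma_1^2/25$.}
\end{example}

\begin{example}{\rm (}Pareto coefficients{\rm)}
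{\rm Let $\xi$ be symmetric with $\P(\xi^2>x)=(3x)^{-3/2}$ for $x\ge1/3$. Then Conditions A and ($T_2$) hold with $\alpha=3/2$ and $B_n=n^{2/3}/3$. The centering is the same as for Littlewood polynomials, but the fluctuations are $3/2$-stable and of order $n^{2/3}$.}
\end{example}

\section{Proofs}

\noindent\textbf{Proof of Theorem \ref{cf}}.

Let $\xi'$ be an independent copy of $\xi$. By (\ref{class}) there are $0<c_1<c_2$ with $\P(c_1\le|\xi-\xi'|\le c_2)\ge c_1$. Also $|\varphi_\xi(x)|^2=\E\cos(x(\xi-\xi'))\le\exp(-c\E\|x(\xi-\xi')\|^2)$. Keeping only the factors with $k\le m$, we get for any real weights $Q(k)$
\begin{equation}\label{prod}
\Big|\E\exp\Big(i\sum_kQ(k)\xi_k\Big)\Big|\le\exp\Big\{-c\inf_{c_1\le y\le c_2}\sum_{k\le m}\|yQ(k)\|^2\Big\}.
\end{equation}
Put $r=e^{-s/n}$, so that $e^{-1}\le r^k\le1$ for $k\le m$.

For the first part take $Q(k)=m^{-1/2}(u_0+u_1k/m)r^k\cos k\theta$. If $|\cos k\theta|<1/2$, then $|\cos2k\theta|>1/2$. So $|\cos k\theta|\ge1/2$ for at least $m/5$ indices $k\le m$. Moreover $|u_0+u_1k/m|\ge c|u|$ for all but $m/10$ indices $k\le m$. By (\ref{prod}), the characteristic function of $(\Re X_s^{(0)},\Re X_s^{(1)})$ is at most $e^{-c|u|^2}$ in modulus for $|u|\le c\sqrt m$. The first part follows from (\ref{esseen}), after enlarging $x$ and $y$ by a constant factor.

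For the second part, $u\cdot Y$ has the weights
\[
Q(k)=\Re\sum_{l=1}^2A_l(k/m)r^ke^{ik\theta_l},
\]
where $A_1,A_2$ are complex polynomials of degree at most two. Let $|A_l|$ be the Euclidean norm of the coefficients and put $N(Q)=(|A_1|^2+|A_2|^2)^{1/2}$. Here $N(Q)=|u|/\sqrt m$. For a single angle, take $A_2=0$ and omit all references to $\theta_2$. We claim that every sequence of this form satisfies
\begin{equation}\label{quad}
\sum_{k\le m/2}Q(k)^2\ge c\delta^{54}mN(Q)^2.
\end{equation}

Suppose $|A_1|\ge|A_2|$. The sequence $Q$ is a sum of four terms $A(k/m)r^ke^{ik\vartheta}$, with $\vartheta\in\{\pm\theta_1,\pm\theta_2\}$. For each of the three angles $\vartheta\ne\theta_1$ we have $\|\theta_1-\vartheta\|\ge\delta/m$. Take $q=\min(\lfloor m/36\rfloor,\lceil\|\theta_1-\vartheta\|^{-1}\rceil)$, so that $\|q(\theta_1-\vartheta)\|\ge c\delta$. Three applications of the operator
\[
Q\mapsto r^{-q}Q(\cdot+q)-e^{iq\vartheta}Q
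\]
remove the term with angle $\vartheta$. On the polynomial attached to $\theta_1$, this operator acts as a bounded triangular $3\times3$ matrix with diagonal entries $e^{iq\theta_1}-e^{iq\vartheta}$. Its inverse has norm $O(\delta^{-3})$. After nine applications we are left with $A(k/m)r^ke^{ik\theta_1}$, where $|A|\ge c\delta^{27}N(Q)$, and the total shift is at most $m/4$. Summing squared moduli over $k\le m/4$ proves (\ref{quad}). This gives the lower bound for the eigenvalues; the upper bound follows from (\ref{abel}).

By (\ref{prod}), it remains to show that for $N(Q)\le m^{302}$,
\begin{equation}\label{mod}
\sum_{k\le m}\|Q(k)\|^2\ge c\delta^{54}\min(mN(Q)^2,\sqrt m).
\end{equation}
If $N(Q)\le1$, then $|Q(k)|\le\sqrt6<\pi$ for $k\le m$, and (\ref{mod}) follows from (\ref{quad}).

Otherwise suppose again that $|A_1|\ge|A_2|$, and put $\tau=\eta/3$. By Dirichlet's theorem there is $q_0\le m^{2\tau}$ with $e_0:=\|q_0\theta_1\|\le2\pi m^{-2\tau}$. Non-resonance gives $e_0\ge m^{\eta-1}/2$. Let $q_1=\lceil m^{-2\tau}/e_0\rceil q_0$. Choose $1\le j\le m^\tau$ with $\|jq_1\theta_2\|\le2\pi m^{-\tau}$, and set $q=jq_1$. Then $\|q\theta_1\|=e_0q/q_0$, so
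\[
m^{-2\tau}\le\|q\theta_1\|\ll m^{-\tau},\qquad q/m\le2m^{-\tau}\|q\theta_1\|.
\]
The difference $Q'=Q(\cdot+q)-Q$ has the same form as $Q$, with polynomials $(e^{iq\theta_l}-1)A_l+O(|A_l|q/m)$. Hence
\[
cm^{-2\tau}N(Q)\le N(Q')\le Cm^{-\tau}N(Q).
\]
Repeat this step, choosing $q$ anew each time, until we reach a sequence $Q^*$ with $N(Q^*)\le1$. The number of steps is bounded, the total shift is at most $m/2$, and $N(Q^*)\ge cm^{-2\tau}$. Each $Q^*(k)$ is a signed sum of a bounded number of shifted values of $Q$. Therefore
\[
\sum_{k\le m}\|Q(k)\|^2\ge c\sum_{k\le m/2}Q^*(k)^2\ge c\delta^{54}m^{1-4\tau},
\]
which proves (\ref{mod}).\done

\noindent\textbf{Proof of Theorem \ref{llt}}.

Let $\varphi_{12},\varphi_1,\varphi_2$ be the characteristic functions of $p_{12},p_1,p_2$, and put $U=m^{\kappa/100}$. We apply Fourier inversion. For every term below, the frequencies $|u|>U$ contribute $O(m^{-10})$. Indeed, Theorem \ref{cf} applies up to $m^{301}$, with $54/3000<2/100$, and the added normal vector controls the larger frequencies.

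Let $u=(u_1,u_2)$ with $|u|\le U$. Denote by $x_k$ and $y_k$ the weights of $\xi_k$ in $u_1\cdot X_s(\theta_1)$ and $u_2\cdot X_s(\theta_2)$. They are $O(Um^{-1/2}e^{-k/2m})$. Put $\ell(x)=\log\varphi_\xi(x)+x^2/2$. For $j=3,4,5$, its $j$th derivative is $O(\E|\xi|^j)$ on $[-1,1]$. We have
\[
\varphi_l=\tilde\varphi_le^{\Lambda_l},\qquad\varphi_{12}=\tilde\varphi_{12}e^{\Lambda_1+\Lambda_2+\Lambda_{12}},
\]
where $\Lambda_1=\sum\ell(x_k)$, $\Lambda_2=\sum\ell(y_k)$ and $\Lambda_{12}=\sum[\ell(x_k+y_k)-\ell(x_k)-\ell(y_k)]$.

A cubic monomial in $x_k,y_k$ contains only frequencies $j\theta_1+l\theta_2$ with $j+l$ odd. So Taylor's formula and (\ref{abel}) give
\[
\Lambda_l\ll U^3\beta_3\Theta(\theta_l)+U^4\beta_4.
\]
Also $\tilde\varphi_1-\varphi_{G_s}\ll U^2\Theta(\theta_1)$. Integration over the ball of radius $U$ in $\R^6$ proves (\ref{one}).

Write $\Theta=\Theta(\theta_1,\theta_2)$. In the same way,
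\[
\Lambda_{12}=\Pi(u)+O(U^3\beta_3\Theta+U^5\beta_5),\qquad\tilde\varphi_{12}-\tilde\varphi_1\tilde\varphi_2\ll U^2\Theta,
\]
where $\Pi$ is a polynomial of degree four with coefficients $O(\beta_4)$. Hence
\begin{align*}
\varphi_{12}-\varphi_1\varphi_2&=e^{\Lambda_1+\Lambda_2}\big[\tilde\varphi_{12}-\tilde\varphi_1\tilde\varphi_2+\tilde\varphi_{12}(e^{\Lambda_{12}}-1)\big]\\
&=\tilde\varphi_{12}-\tilde\varphi_1\tilde\varphi_2+\Pi\tilde\varphi_1\tilde\varphi_2+O\big(U^8[m^{-\kappa/2}(\Theta+\beta_4)+\beta_5]\big).
\end{align*}
The inverse transform of $\Pi\tilde\varphi_1\tilde\varphi_2$ is $O(\beta_4e^{-c_0|x|^2})$, since the marginal covariance matrices have their eigenvalues in $[c,C]$. We integrate the error over a ball in $\R^{12}$ and use $U^{20}=m^{\kappa/5}$. This gives (\ref{two}).\done

We turn to the roots, and assume Condition A with ($T_1$) or ($T_2$) from now on. For $M=2^{-j}n$, $j\ge0$, define
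\[
\mathcal S_M=\{-s/n+i\theta:\ M/2\le m(s)\le M,\ \theta\in\T\},\qquad
\mathcal G_M=\{\theta:\|q\theta\|\ge M^{\eta-1}\text{ for }1\le q\le M^\eta\}.
\]
The strip $\mathcal S_M$ has width $1/M$. Its \emph{good part} is given by $\theta\in\mathcal G_M$, and there $\theta$ is non-resonant. Its \emph{bad part} is the closure of the rest. The set $\T\setminus\mathcal G_M$ is a union of at most $M^{2\eta}$ arcs, of total length at most $2M^{2\eta-1}$.

Put $L=\log^3n$. The strips with $M\ge B_n/L$ cover a range $0\le s\le s_n$, where $n/s_n$ has the order of $B_n/L$. Let $\mathcal R$ be the interior of the union of their good parts. Write $\mathcal G(s)=\mathcal G_M$ when $M/2<m(s)\le M$.

\begin{lemma}\label{roots}
With probability tending to one, $\sum_k|\xi_k|\le2n$, $|\xi_0|\ge1/n$, and the following hold.
\begin{itemize}
\item[(a)] Every root $z$ of $f_n$ with $|z|\le1$ satisfies $n^{-3}\le|zf_n'(z)|\le2n^2$.
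\item[(b)] $|g|\ge n^{-4}$ on $\partial\mathcal R$.
\item[(c)] All but $O(B_n/\log^2n)$ of the roots with $|z|\le1$ have $\log z\in\mathcal R$.
\item[(d)] $n\av{1_{\T\setminus\mathcal G(0)}\,|\log|X_0^{(0)}||}\ll n^{2\eta}\log n$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.}
The first two assertions follow from Condition A. They give $|g^{(l)}|\le2n^{l+1}$ for $\Re\zeta\le0$, and hence the upper bound in (a).

Let $M\ge M_0$, a large constant. Cover $\mathcal S_M$ by $O(M)$ discs $\mathcal D$ of radius $1/(100M)$ with centers in $\mathcal S_M$. We do this so that $O(M^{2\eta})$ of them, called bad discs, cover the bad part. On $8\mathcal D$ we have $\E|g^{(l)}|^2\ll M^{2l+1}$. By subharmonicity the same bound holds for $\E\sup_{4\mathcal D}|g^{(l)}|^2$. Markov's inequality and the first part of Theorem \ref{cf} show that, outside an event of probability $O(M^{-\eta})$, we have $|g''|\le M^4$ on every $4\mathcal D$, and every bad disc satisfies
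\begin{equation}\label{baddisc}
\sup_{4\mathcal D}|g''|\le M^{5/2+2\eta},\qquad\sup_{4\mathcal D}|g|\le M,\qquad|g|\ge1\text{ at the center}.
\end{equation}

Suppose that these bounds hold and that $g$ has a zero in $\mathcal S_M$ at which $|g'|\le M^{-3}$. If the zero is in the bad part, use a net of that part with spacing $M^{-1-7\eta}$ and $O(M^{16\eta})$ points. At the nearest net point, Taylor's formula gives $X^{(0)}\ll M^{-12\eta}$ and $X^{(1)}\ll M^{-5\eta}$. By Theorem \ref{cf}, this has probability $O(M^{-17\eta})$ at each point. If the zero is in the good part, use a net of that part with spacing $M^{-5}$ and $O(M^9)$ points. At the nearest one, $X^{(0)}$ and $X^{(1)}$ are $O(M^{-5/2})$. By (\ref{ball}), this has probability $O(M^{-10})$ at each point. Summing over $M$, we obtain (a) for the roots with $|z|\ge e^{-1/(2M_0)}$, outside an event of probability $O(M_0^{-\eta})$.

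For the remaining roots, note that $f_n\to f=\sum_{k\ge0}\xi_kz^k$ locally uniformly in the unit disc, and $f(0)\ne0$, almost surely. Since $M_0$ is arbitrary, (a) follows if $f$ almost surely has only simple zeros. This fact is due to Michelen and Yakir (2025b); we include a short perturbation argument.

Fix $r<1$, and let $\mathcal B$ be the set of functions with a multiple zero in $|z|\le r$. Resampling $\xi_k$ produces $f+d_kz^k$, where $d_k=\xi_k'-\xi_k$. Approximating by events that depend on finitely many coefficients, we get
\begin{equation}\label{resample}
\P(f+d_kz^k\in\mathcal B,\ 0<|d_k|\le c_2)\to\P(f\in\mathcal B)\,\P(0<|\xi-\xi'|\le c_2).
\end{equation}
Suppose the event on the left occurs for infinitely many $k$, with multiple zeros $y_k$. Then $f(y_k)=-d_ky_k^k$ is nonzero and exponentially small, and $f'(y_k)/f(y_k)=k/y_k$. Along a subsequence, $y_k$ converges to a zero $y\ne0$ of $f$, of some order $j$. The last identity forces $|y_k-y|\ge c/k$. Hence $|f(y_k)|\ge ck^{-j}$, a contradiction. So the left side of (\ref{resample}) tends to zero, and $\P(f\in\mathcal B)=0$.

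For (b), take a net of $\partial\mathcal R$ with spacing $n^{-6}$ and $O(n^6)$ points. If (b) fails, then $|g|\le3n^{-4}$ at a net point. By (\ref{ball}), the total probability is $O(n^{-2})$.

For (c), Jensen's formula and (\ref{baddisc}) show that each bad disc contains $O(\log n)$ zeros. This accounts for $O(n^{2\eta}\log n)$ roots. Jensen's formula in the unit disc gives $\sum_{|z_j|<1}\log(1/|z_j|)\ll\log n$. So $O(ns_n^{-1}\log n)=O(B_n/\log^2n)$ roots have $|z|\le e^{-s_n/n}$.

For (d), apply the Poisson--Jensen formula to $\log(M/|g|)\ge0$ on $4\mathcal D$, for a bad disc $\mathcal D$. The integrals of the Poisson kernel and of the Green function along a chord of $\mathcal D$ are at most $C/M$ times their values at the center. So the integral of $|\log|g||$ along a chord is $O(M^{-1}\log M)$. Take $M=n$ and sum over the bad discs.\done

We next truncate the innovations. Fix $0<a<1$. On an enlarged probability space, let $\mathcal E$ be an event of probability $a/n$ on which $|\xi|$ takes its largest values. On $\mathcal E$, replace $\xi$ by $\E(\xi|\mathcal E)\pm\Var(\xi|\mathcal E)^{1/2}$, with an independent fair sign. Do this independently for $\xi_0,\ldots,\xi_n$. With probability at least $1-2a$, nothing is changed.

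The truncated variables satisfy (\ref{class}), by Jensen's inequality. They are bounded by $T=(2\E(\xi^2|\mathcal E))^{1/2}$. Let $\mu_4$ be their fourth moment. Under ($T_1$) we have $T^4\le4a^{-1}n\E\xi^41_{\mathcal E}=o(n)$ and $\mu_4\to\E\xi^4$. Using Karamata's theorem under ($T_2$), we have in both cases
\begin{equation}\label{trunc}
T^2\ll B_n,\qquad n\mu_4\ll B_n^2.
\end{equation}
Constants concerning truncated variables may depend on $a$.

For $s\le s_n$ we have $m\ge n^{1/3}$ and $T^2/m\ll L$. Thus $\beta_j\ll m^{-\kappa}L^2$ for $j=3,4,5$, and Theorem \ref{llt} applies to the truncated variables. Moreover,
\begin{equation}\label{beta}
m^{-1}\le\beta_4\ll(1+s)B_n^2/n^2,\qquad\beta_5\le Tm^{-1/2}\beta_4\ll n^{-\kappa/3}(1+s)^{1/2}\beta_4.
\end{equation}

Choose a cutoff $0\le\chi\le1$ that depends only on $|x_0|,|x_1|,|x_2|$ and has Lipschitz constant $O(n^{30})$. We require $\chi=1$ when $|x_0|,|x_1|\ge2n^{-30}$ and $|x|\le L$. We require $\chi=0$ when $\min(|x_0|,|x_1|)\le n^{-30}$ or $|x|\ge2L$. Then $\chi\phi_s$ and $\chi H$ have Lipschitz constants $O(n^{61})$. By (\ref{ball}) and Bernstein's inequality, for truncated innovations,
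\begin{equation}\label{chi}
\P(\chi(X_s(\theta))\ne1)\ll n^{-60}\qquad\text{when }-s/n+i\theta\in\overline{\mathcal R}.
\end{equation}

The next lemma is the main application of the local limit theorem.

\begin{lemma}\label{var}
Let $s<s_n$, let $\psi$ be even with $\|\psi\|_p<\infty$, and put $Z=\av{1_{\mathcal G(s)}\psi(X_s)}-\E\psi(G_s)$.
\begin{itemize}
\item[(a)] For standard normal innovations, $\Var Z\ll\|\psi\|_p^2/m$.
\item[(b)] Suppose that $\psi\ll\chi H$ and that $\psi$ has Lipschitz constant $O(n^{61})$. Then, for truncated innovations, $n\E Z\ll n^{-c}B_n(1+s)^{1/2}$ and
\[
n(\E Z^2)^{1/2}\ll B_n\big[(1+s)^{1/2}\|\psi\|_p+n^{-c}(1+s)^{3/4}\big].
\]
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.}
We integrate the covariance of $\psi(X_s(\theta_1))$ and $\psi(X_s(\theta_2))$ over $\mathcal G(s)^2$. The pairs with $\rho\le y$ have measure $O(y/m)$.

(a) First let $\psi$ be bounded, and let $0<\delta\le1$. For $\rho\le\delta$, the covariance is $O(\|\psi\|_2^2)$ by the Cauchy--Schwarz inequality. For $\rho\ge\delta$, the joint density is $O(\delta^{-324}e^{-c_0|x|^2})$ by Theorem \ref{cf}, so the covariance is $O(\delta^{-324}\|\psi\|_1^2)$.

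When $\rho$ exceeds a large constant, multiply the cross-covariance matrix of the two vectors by $t\in[-1,1]$. The joint covariance matrix stays uniformly non-degenerate. The covariance of the two values of $\psi$ is an even function of $t$, because $\psi$ is even. It vanishes at $t=0$, and differentiating the density shows that its second derivative is $O(\rho^{-2}\|\psi\|_1^2)$. So the covariance itself is $O(\rho^{-2}\|\psi\|_1^2)$. Altogether,
\begin{equation}\label{interp}
m\Var Z\ll\delta\|\psi\|_2^2+\delta^{-324}\|\psi\|_1^2.
\end{equation}

Now let $\|\psi\|_p=1$. Split $\psi$ into the part $\psi^{[0]}$ where $|\psi|\le1$ and the parts $\psi^{[j]}$ where $2^{j-1}<|\psi|\le2^j$. These are even, $\|\psi^{[j]}\|_2^2\le2^{j(2-p)}$ and $\|\psi^{[j]}\|_1\ll2^{-j(p-1)}$. With $\delta=2^{-j/324}$, the right side of (\ref{interp}) for $\psi^{[j]}$ is $O(2^{-j/648})$. Minkowski's inequality proves (a).

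(b) Adding the normal vector of Section 4.2 changes the means and covariances by $O(n^{-8})$. The Lebesgue integrals of $|\psi|$ and $\psi^2$ are $O(L^C)$. By (\ref{one}),
\[
\E Z\ll L^C\big[m^{\kappa/10}(m^{-1}\log m+\beta_4)+m^{2\eta-1}\big]\ll n^{-c}\beta_4^{1/2},
\]
where we used $m^{-1}\le\beta_4\le m^{-\kappa/2}$. The densities $p_1$ and $\tilde p_1$ are bounded. So the pairs with $\rho<m^{-\kappa/3000}$ contribute $O(L^Cm^{-1-\kappa/3000})$ to the variance, both for truncated and for normal innovations. For the other pairs we use (\ref{two}). Together with (a), this gives
\[
\Var Z\ll\beta_4\|\psi\|_p^2+L^C\big[m^{-1-\kappa/3000}+m^{-\kappa/4}(m^{-1}\log m+\beta_4)+m^{\kappa/5}\beta_5\big].
\]
By (\ref{beta}), the last term is $O(n^{-c}(1+s)^{1/2}\beta_4)$, and (b) follows.\done

Choose smooth cutoffs $0\le\chi_j\le1$ that depend only on $|x_0|,|x_1|,|x_2|$, have compact support in $\{x_0x_1\ne0\}$, and tend to $1$ on that set. Put $\phi_s^j=1_{s\le j}\chi_j\phi_s$. By dominated convergence, $\|\phi-\phi^j\|_*\to0$. We call a family $\psi$ \emph{smooth} if it is a finite linear combination of the families $\phi^j$. For such a family define
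\[
F^\psi=n\int\sum_b\big(\av{\psi_s(X_{s,b})}-\E\psi_s(G_s)\big)\,\omega(ds),
\]
where $X_{s,b}$ is the sum (\ref{X}) with $b$ in place of $b_s$.

\begin{lemma}\label{red}
For every $\epsilon>0$,
\[
\lim_{j\to\infty}\limsup_{n\to\infty}\P\big(\big|\log|\Delta_n|-2n\log n+Dn-F^{\phi^j}\big|>\epsilon B_n\big)=0.
\]
\end{lemma}

\noindent\textbf{Proof.}
The polynomial $f_n^*(z)=z^nf_n(1/z)$ has the same law as $f_n$. We work on the event that Lemma \ref{roots} holds for both polynomials and that truncation changes no coefficient. Its probability is at least $1-2a-o(1)$. All expectations below refer to the truncated variables.

We have $|\Delta_n|=|\xi_n|^{n-2}\prod_j|f_n'(z_j)|$ and $\prod_j|z_j|=|\xi_0/\xi_n|$. If $f_n(z)=0$ and $y=1/z$, then $|zf_n'(z)|=|z|^n|y(f_n^*)'(y)|$. Hence
\[
|\xi_0\xi_n\Delta_n|=\mathcal M^n\prod_{f_n(z)=0,\,|z|\le1}|zf_n'(z)|\prod_{f_n^*(y)=0,\,|y|<1}|y(f_n^*)'(y)|,
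\]
where $\mathcal M=|\xi_n|\prod_j\max(1,|z_j|)$ is the Mahler measure of both polynomials. This is a form of the symmetrization used by Michelen and Yakir (2025a). The two products have $n$ factors in total, and Jensen's formula gives $\log(\mathcal M/\sqrt n)=\av{\log|X_0^{(0)}|}$. Put $u=\log|g|$ and $v=\log|n^{-3/2}g'|$. By Lemma \ref{roots},
\[
\log|\Delta_n|-2n\log n=\Sigma(f_n)+\Sigma(f_n^*)+o(B_n),
\]
where
\[
\Sigma(f_n)=\frac n2\av{1_{\mathcal G(0)}\log|X_0^{(0)}|}+\sum_{\zeta\in\mathcal R,\ g(\zeta)=0}v(\zeta).
\]

The zeros of $g$ are simple, and none lies on $\partial\mathcal R$. The singularities of $v$ are logarithmic. Green's formula therefore gives
\[
2\pi\sum_{\zeta\in\mathcal R,\ g(\zeta)=0}v(\zeta)=\int_{\partial\mathcal R}v\,\partial_\nu u-\iint_{\mathcal R}\nabla u\cdot\nabla v,
\qquad\nabla u\cdot\nabla v=\Re\frac{g''\overline{g'}}{g'\overline g}=-m^2\phi_s(X_s),
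\]
where $\partial_\nu$ is the outward normal derivative. On the line $s=0$ we have $v\,\partial_\nu u=n\log|X_0^{(1)}|\Re(X_0^{(1)}/X_0^{(0)})$. The area element is $n^{-1}ds\,d\theta$. So, writing $\partial'\mathcal R$ for the part of the boundary with $s>0$,
\begin{equation}\label{green}
\Sigma(f_n)=n\int_{[0,s_n)}\av{1_{\mathcal G(s)}\phi_s(X_s)}\,\omega(ds)+\frac1{2\pi}\int_{\partial'\mathcal R}v\,\partial_\nu u.
\end{equation}

We now insert the factor $\chi(X_s)$ into all integrands. By Lemma \ref{roots}(b), those on $\partial\mathcal R$ are $O(n^7)$. By Lemma \ref{roots}(a) for $f_n$ and $f_n^*$, we have $|f_n'(z_j)|\ge n^{-3}$ at all roots. Partial fractions then give
\[
|\nabla u\cdot\nabla v|\le\frac{|g''|}{|g|}\le2n^6\sum_j\frac1{|e^\zeta-z_j|},
\]
and the right side has norm $O(n^7)$ in $L^{3/2}(\mathcal R)$. By (\ref{chi}), with probability tending to one, the set where $\chi(X_s)\ne1$ has area at most $n^{-30}$ in $\mathcal R$ and length at most $n^{-30}$ in $\partial\mathcal R$. By H\"older's inequality, inserting the cutoff costs $O(n^{-3})$.

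On $\partial'\mathcal R$ we have $v\,\partial_\nu u\ll mH(X_s)\log n$, and $\E(\chi H)(X_s)\ll1$ by (\ref{one}). This part of the boundary lies on the line $s=s_n$ and on the boundaries of the bad parts. Hence $\int_{\partial'\mathcal R}m\,|d\zeta|\ll B_n/L+n^{2\eta}$. With the cutoff, the last integral in (\ref{green}) is thus $o(B_n)$ in mean.

For $b=b_s(1-\cdot)$, the vector $X_{s,b}(\theta)$ equals $e^{in\theta}$ times the conjugate of the vector (\ref{X}) built from $f_n^*$. Our integrands are invariant under these operations. Also,
\[
2n\int_{[0,s_n)}\E(\chi\phi_s)(G_s)\,\omega(ds)=-Dn+O(n/s_n)=-Dn+o(B_n).
\]
We conclude that $\log|\Delta_n|-2n\log n+Dn=J(\chi\phi)+o(B_n)$ in probability on our event, where
\[
J(\psi)=n\int_{[0,s_n)}\sum_b\big(\av{1_{\mathcal G(s)}\psi_s(X_{s,b})}-\E\psi_s(G_s)\big)\,\omega(ds).
\]
For fixed $j$ we have $J(\phi^j)=F^{\phi^j}+O(n^{2\eta})$. For large $n$ we also have $|\chi\phi_s-\phi_s^j|\le\chi|\phi_s-\phi_s^j|$. Since $(1+s)^{3/4}$ is $\omega$-integrable, Lemma \ref{var}(b) and Minkowski's inequality yield
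\[
(\E J(\chi\phi-\phi^j)^2)^{1/2}\ll B_n(\|\phi-\phi^j\|_*+n^{-c}),
\]
with a constant independent of $j$. So the upper limit in $n$ and then in $j$ of the probability in the lemma is at most $2a$, and $a$ is arbitrary.\done

It remains to study $F=F^\psi$ for a smooth family $\psi$. Constants may now depend on $\psi$. We write $\partial_k=\partial/\partial\xi_k$.

\begin{lemma}\label{der}
At every point of $\R^{n+1}$ we have $\partial_k^qF\ll n^{1-q/2}$ for each fixed $q\ge1$, and
\begin{equation}\label{det}
\sum_k(\partial_kF)^2\ll n,\quad\|\nabla^2F\|_{op}\ll1,\quad\sum_k|\partial_k^3F|\ll1,\quad\sum_k\partial_kF\,\partial_k^2F\ll\sqrt n\log n.
\end{equation}
For any sequence of laws satisfying (\ref{class}),
\begin{equation}\label{prob}
\E\sum_k(\partial_kF)^4=o(n^2),\qquad\E\sum_k\big(\partial_k^2F-2w^\psi(k/n)\big)^2=o(n).
\end{equation}
\end{lemma}

\noindent\textbf{Proof.}
The chain rule gives
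\begin{equation}\label{chain}
\partial_{k_1}\cdots\partial_{k_q}F=n^{1-q/2}\int\sum_b\Big\langle\prod_{l=1}^q\big(e^{ik_l\theta}\partial^+_{b(k_l/n)}+e^{-ik_l\theta}\partial^-_{b(k_l/n)}\big)\psi_s(X_{s,b})\Big\rangle\omega(ds).
\end{equation}
Here $s$ ranges over a bounded interval, so the first bound follows. The derivatives $\partial_kF$ and $\partial_k^3F$ involve only Fourier coefficients of orders $\pm k$ and $\pm3k$ of bounded functions. Bessel's inequality gives $\sum(\partial_kF)^2\ll n$ and $\sum(\partial_k^3F)^2\ll1/n$. The bound on the Hessian follows from $\av{|\sum_ky_kb(k/n)e^{ik\theta}|^2}\ll|y|^2$.

Next, $\partial_k^2F=2W(k/n)+r_k$, where
\[
W(\lambda)=\int\sum_b\av{\partial^+_{b(\lambda)}\partial^-_{b(\lambda)}\psi_s(X_{s,b})}\,\omega(ds),
\]
and $\sum r_k^2\ll1$ by Bessel's inequality. Both $W$ and $W'$ are bounded. Summation by parts gives $\av{|\sum_kW(k/n)b(k/n)e^{ik\theta}|}\ll\log n$. Hence $\sum W(k/n)\partial_kF\ll\sqrt n\log n$, which completes (\ref{det}).

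For (\ref{prob}), fix $s$ and $b$, and put $\theta_4=\theta_1-\theta_2+\theta_3$. For almost every $(\theta_1,\theta_2,\theta_3)$, Lyapunov's theorem and (\ref{abel}) show that $(X_{s,b}(\theta_l))_{l\le4}$ converges in law to four independent copies of $G_s$. Let $\psi'$ be a real partial derivative of $\psi_s$ of any order. It follows that $\av{\psi'(X_{s,b})}\to\E\psi'(G_s)$ in $L^2$. So $\E\sup|W-w^\psi|^2\to0$, which gives the second statement. If $\psi'$ is a first derivative, it is odd, and
\[
\E\sum_{k\in\mathbb Z}|\av{e^{ik\theta}\psi'(X_{s,b})}|^4=\frac1{(2\pi)^3}\int_{\T^3}\E\prod_{l=1}^4\psi'(X_{s,b}(\theta_l))\,d\theta_1d\theta_2d\theta_3\to0.
\]
Jensen's inequality and dominated convergence in $s$ give the first statement.\done

\begin{lemma}\label{gauss}
For standard normal innovations,
\[
F^\psi/\sqrt n\Rightarrow N\Big(0,\ \sigma(\psi)^2+2\int_0^1(w^\psi)^2\Big),
\]
where $\sigma(\cdot)$ is a seminorm on smooth families. The limit $\sigma_0=\lim_j\sigma(\phi^j)$ exists and is positive. Moreover $\int_0^1w=1$.
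\end{lemma}

\noindent\textbf{Proof.}
Put $\bar F=F^\psi/\sqrt n$. The covariance matrices of $X_{s,b}(\theta)$ and $G_s$ differ by $O(\Theta(\theta))$. So do the expectations of $\psi_s$, or of any fixed derivative of it, at these two Gaussian vectors. Hence $\E\bar F\to0$, and by (\ref{chain}),
\begin{equation}\label{kernel}
\E\partial_{k_1}\cdots\partial_{k_q}\bar F=n^{(1-q)/2}\Big[\sum_\varepsilon1_{\{\sum_l\varepsilon_lk_l=0\}}h_\varepsilon^\psi(k_1/n,\ldots,k_q/n)+O\Big(\frac{\log n}n\Big)\Big].
\end{equation}
The Hermite expansion of $\bar F$ gives
\[
\Var\bar F=\sum_{q\ge1}V_q,\qquad V_q=\frac1{q!}\sum_{k_1,\ldots,k_q}(\E\partial_{k_1}\cdots\partial_{k_q}\bar F)^2,\qquad\sum_qqV_q=\E|\nabla\bar F|^2\ll1.
\]
Since $\bar F$ is even, $V_q=0$ for odd $q$. The error terms in (\ref{kernel}) have sum of squares $O(n^{-1}\log^2n)$. Two distinct hyperplanes $\sum\varepsilon_lk_l=0$ share $O(n^{q-2})$ of our lattice points. So each $V_q$ is, up to $o(1)$, a finite sum of Riemann sums over hyperplanes, and it converges. In particular $V_2\to2\int(w^\psi)^2$.

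Define $\sigma(\psi)^2=\lim_n\sum_{q\ge4}V_q$. The limit exists because $\sum qV_q$ is bounded, and $\sigma$ is a seminorm. Asymptotic normality follows from (\ref{chat}) and (\ref{det}), or from Chebyshev's inequality if the variance tends to zero. Lemma \ref{var}(a) and Minkowski's inequality give $\sigma(\psi)\le C\|\psi\|_*$, with $C$ independent of $\psi$. Therefore $\sigma(\phi^j)$ converges.

To prove positivity, consider $\Psi(t)=2\int\E\phi_s(\sqrt t\,G_s)\,\omega(ds)$ for $t>0$. The function $\phi_s$ is scale invariant for $s>0$, and $\E(G_0^{(1)}/G_0^{(0)})=1/2$. Thus (\ref{phi}) gives
\[
\Psi(t)=-D+\log t.
\]
The density of $\sqrt t\,G_s$ solves the heat equation with generator $\int_0^1\partial^+_{b(\lambda)}\partial^-_{b(\lambda)}d\lambda$, for either choice of $b$. Write $h=h^\phi_{++--}$. Differentiating once and twice at $t=1$, we obtain
\[
\int_0^1w=\Psi'(1)=1,\qquad\int_0^1\!\!\int_0^1h(\lambda,\lambda',\lambda,\lambda')\,d\lambda\,d\lambda'=\Psi''(1)=-1.
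\]
The interchanges of integrals are justified by $\int_0^1|b_s|^2\ll1$.

So $\Re h$ is nonzero at some point of $(0,1)^4$ on the hyperplane $\lambda_1+\lambda_2=\lambda_3+\lambda_4$. By continuity and (\ref{cont}), $|\Re h^{\phi^j}_{++--}|\ge c$ on a fixed neighborhood of this point, for all large $j$. For large $n$, this neighborhood contains at least $cn^3$ points $k/n$ that satisfy $k_1+k_2=k_3+k_4$ and lie on no other hyperplane $\sum\varepsilon_lk_l=0$. At these points the bracket in (\ref{kernel}) equals $2\Re h^{\phi^j}_{++--}(k/n)+o(1)$. Hence $\lim_nV_4\ge c$, with $c$ independent of $j$, and $\sigma_0>0$.\done

\noindent\textbf{Proof of Theorem \ref{clt}}.

Fix a smooth family $\psi$ and $t\in\R$. Put $\bar F=F^\psi/\sqrt n$, $\Phi=e^{it\bar F}$ and $I=\int_0^1(w^\psi)^2$. Let $\mu$ be the truncated law, with third and fourth cumulants $\kappa_3,\kappa_4$, and let $\gamma$ be the standard normal law. For $0\le\tau\le1$, let $\E_\tau$ refer to i.i.d. innovations with law $\mu_\tau=(1-\tau)\gamma+\tau\mu$. If $\Phi_k(x)$ is $\Phi$ with $\xi_k$ replaced by $x$, then
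\[
\frac d{d\tau}\E_\tau\Phi=\sum_k\E_\tau\int\Phi_k\,d(\mu-\gamma).
\]
For a smooth function $u$ with bounded derivatives, expand $u$ and $u'''$ at zero, with integral remainders involving $u^{(4)}$. This gives
\[
\int u\,d(\mu-\gamma)=\frac{\kappa_3}6\int u'''d\mu_\tau+\int u^{(4)}d\nu,
\]
where $\nu$ is a signed measure that does not depend on $u$. It satisfies $|\nu|(\R)\ll1$ and $\int x^4d|\nu|\ll1+T^4\mu_4=o(n)$. Its total mass is $\kappa_4/24$, because $\mu_\tau$ is centered. Therefore
\begin{equation}\label{ode}
\frac d{d\tau}\E_\tau\Phi=\frac{\kappa_3}6\E_\tau\sum_k\partial_k^3\Phi+\E_\tau\sum_k\int\Phi_k^{(4)}d\nu.
\end{equation}

We have
\[
\partial_k^3\Phi=\Phi\big[(it)^3(\partial_k\bar F)^3+3(it)^2\partial_k\bar F\,\partial_k^2\bar F+it\,\partial_k^3\bar F\big].
\]
By Lemma \ref{der}, and the Cauchy--Schwarz inequality for the cubes, the first term of (\ref{ode}) is $o(1)$.

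For the second term put $y_k=|\partial_k\bar F|+|x-\xi_k|/\sqrt n$. Recall that $\partial_k^q\bar F\ll n^{(1-q)/2}$ everywhere. When $\xi_k$ is replaced by $x$, the first derivative is $O(y_k)$, the second derivative changes by $O(y_k/\sqrt n)$, and $\Phi$ changes by $O(\sqrt n\,y_k^2)$. So
\[
\Phi_k^{(4)}(x)=-3t^2\Phi\,(\partial_k^2\bar F)^2+O\big(y_k^4+n^{-1/2}y_k^2+n^{-1}y_k+n^{-3/2}\big).
\]
By (\ref{prob}) and the bound on $\int x^4d|\nu|$, we have $\E_\tau\sum_k\int y_k^4\,d|\nu|=o(1)$. H\"older's inequality then shows that all the error terms contribute $o(1)$. By (\ref{prob}) again, $\sum_k(\partial_k^2\bar F)^2\to4I$ in mean. Hence
\[
\frac d{d\tau}\E_\tau\Phi=-\frac{t^2}2\kappa_4I\,\E_\tau\Phi+o(1),
\]
where the error is bounded uniformly and tends to zero for each $\tau$. Integration gives $\E_1\Phi=e^{-t^2\kappa_4I/2}\E_0\Phi+o(1)$.

Since $\kappa_4\to\E\xi^4-3$, Lemma \ref{gauss} yields
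\[
F^\psi/\sqrt n\Rightarrow N\big(0,\ \sigma(\psi)^2+(\E\xi^4-1)I\big)
\]
for the truncated variables. As $a$ is arbitrary, the same holds for the original ones. Take $\psi=\phi^j$. By Lemma \ref{gauss} and (\ref{cont}), the variance tends to $\sigma_0^2+(\E\xi^4-1)\int w^2$ as $j\to\infty$. Lemma \ref{red} and the approximation theorem for weak convergence (Billingsley, 1999, Theorem 3.2) complete the proof. Finally, $\sigma_1^2\ge(\int w)^2=1$.\done

\noindent\textbf{Proof of Theorem \ref{stable}}.

Fix a smooth family $\psi$. For the truncated variables put
\[
R=F^\psi-\sum_kw^\psi(k/n)(\xi_k^2-1).
\]
Lemma \ref{var}(b) gives $\E R=\E F^\psi=o(B_n)$. Let the superscript $[k]$ mean that $\xi_k$ is set to zero. By Taylor's formula,
\[
R-R^{[k]}=\xi_k(\partial_kF)^{[k]}+\tfrac12\xi_k^2\big((\partial_k^2F)^{[k]}-2w^\psi(k/n)\big)+O(|\xi_k|^3n^{-1/2}).
\]
The two derivatives here are independent of $\xi_k$. They differ from $\partial_kF$ and $\partial_k^2F$ by $O(|\xi_k|)$ and $O(|\xi_k|/\sqrt n)$, respectively. The Efron--Stein inequality, Lemma \ref{der} and (\ref{trunc}) give
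\[
\Var R\le\sum_k\E(R-R^{[k]})^2\ll n+o(n\mu_4)+T^2\mu_4=o(B_n^2),
\]
since $\sqrt n=o(B_n)$ and $T^2=o(n)$. As $a$ is arbitrary, $R/B_n\to0$ in probability for the original variables as well.

We are left with a weighted sum of variables in the domain of attraction of a stable law, as in Theorem 3.1 of Peligrad, Sang, Xiao and Yang (2022). By (\ref{S}), $n\log\varphi_{\xi^2-1}(t/B_n)\to\log\varphi_S(t)$ locally uniformly in $t$. Since $w^\psi$ is continuous on $[0,1]$, the characteristic function of $F^\psi/B_n$ tends to
\[
\exp\int_0^1\log\varphi_S(tw^\psi(\lambda))\,d\lambda.
\]
The variable $S$ is strictly stable, so this is the law in the theorem with $w^\psi$ in place of $w$. Take $\psi=\phi^j$. By (\ref{cont}), $w^{\phi^j}\to w$ in $L^2[0,1]$, and hence in $L^\alpha[0,1]$. Lemma \ref{red} gives the convergence, as in the previous proof. The limit is non-degenerate because $\int_0^1w=1$.\done

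\end{document}
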